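\documentclass[a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\db}{\bar{\partial}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cov}{\mathcal{N}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{assumption}[prop]{Assumption}
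\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Invariant Morse inequalities at a singular value]{$G$-invariant holomorphic Morse inequalities\\ at a singular value of the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected compact Lie group $G$ act on a compact complex manifold $M$, on a Hermitian line bundle $L$ and on a vector bundle $E$. We prove holomorphic Morse inequalities for $H^\bullet(M,L^p\otimes E)^G$ without assuming that $0$ is a regular value of the moment map. They are given by curvature integrals over the singular reduction, under a pointwise condition that holds wherever the moment map is a submersion and wherever the curvature is non-degenerate. We show that this condition cannot be dropped. For projective $M$, we then prove inequalities for an arbitrary invariant metric, in terms of nearby regular reductions. These cover all torus actions, and the generically free $1$-modular actions of any group. They rest on a bound for the growth of the invariant cohomology, in every degree, by the modality of the action.
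\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Morse inequalities compare the Betti numbers of a compact manifold with the numbers of critical points of a function. Following Witten's analytic proof of them \cite{Wi}, Demailly \cite{De} found their counterpart for a Hermitian holomorphic line bundle $(L,h^L)$ on a compact complex manifold $M$ of dimension $n$. Let $\omega=\frac{i}{2\pi}R^L$ be the Chern form of $L$, and let $M(j)$ be the open set where $\omega$ is non-degenerate with $j$ negative eigenvalues. Then
\begin{equation}
\sum_{j=0}^q(-1)^{q-j}\dim H^j(M,L^p)\leq \frac{p^n}{n!}\sum_{j=0}^q(-1)^{q-j}\int_{M(j)}|\omega^n|+o(p^n).
\end{equation}
A heat kernel proof is due to Bismut \cite{Bi}; see also \cite[Sect.~1.6--1.7]{MM}.

When a compact group $G$ acts on $M$ and $L$, the invariant part of the cohomology is governed by the zero set of the moment map $\mu$. Building on the work of Ma and Zhang \cite{MZ} on the invariant Bergman kernel, Puchol \cite{Pu} obtained Morse inequalities for this invariant part, with no positivity of $L$, when $0$ is a regular value of $\mu$. Regularity is also part of the setting of the later works \cite{HH,HHMM}. It is a real restriction: it fails for every metric as soon as a point $x$ is fixed by $G$, $\dim G>0$, and $G$ acts trivially on $L_x$.

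Singular values have been studied for positive $L$. Quantization then commutes with reduction, by Meinrenken--Sjamaar \cite{MS} for the index and by Teleman \cite{Te} and Zhang \cite{Zh} for the cohomology. Galasso \cite{Ga} recently computed the scaling limit of the invariant Szeg\H{o} kernel at a singular point. In this paper we treat singular values for line bundles of arbitrary curvature.

Let us fix the setting. The manifold $(M,J)$ is compact and connected, and $G$ is a connected compact Lie group of dimension $d$ with Lie algebra $\g$. It acts holomorphically on $M$, on $L$ and on a Hermitian holomorphic vector bundle $E$, preserving the metrics. For $K\in\g$, let $K^M_x=\frac{d}{ds}|_{s=0}e^{-sK}x$ and let $\mathcal L_K$ be the infinitesimal action on sections. The Kostant formula defines an equivariant map $\mu\colon M\to\g^*$, with components $\mu^K$, such that
\begin{equation}\label{kostant}
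2i\pi\mu^K=\n^L_{K^M}-\mathcal L_K,\qquad d\mu^K=i_{K^M}\omega
\end{equation}
(see \cite[Lemma 3.1]{Pu}). We write
\[
P=\mu^{-1}(0),\qquad M_G=P/G,\qquad b_j(p)=\dim H^j(M,L^p\otimes E)^G .
\]
The stabilizer of $y$ is $G_y$, and the tangent space to its orbit is $\g\cdot y$. If $P$ is empty, then $b_j(p)=0$ for large $p$, by Theorem \ref{majorant} below. Otherwise, our first result uses the following condition.

\begin{assumption}\label{H}
At every $y\in P$,
\begin{enumerate}
\item[(i)] $\g\cdot y\cap\ker\omega_y=0$;
\item[(ii)] the identity component of $G_y$ acts trivially on $\ker\omega_y$.
\end{enumerate}
\end{assumption}

By \eqref{kostant}, $d\mu_y$ is onto if and only if (i) holds and $G_y$ is finite. So the condition holds at every regular point of $\mu$. It also holds wherever $\omega$ is non-degenerate, whatever the signature and the stabilizer.

For $y\in P$, set
\begin{equation}\label{def-m}
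S_y=\ker d\mu_y/\g\cdot y,\qquad m(y)=\tfrac12\dim_\R S_y^{G_y},\qquad m=\max_{y\in P}m(y),
\end{equation}
and let $P^\circ=\{y\in P: m(y)=m\}$. We will see that $P^\circ$ is smooth and open in $P$, and that $M_G^\circ=P^\circ/G$ is a manifold of dimension $2m$, to which $\omega$ descends as a form $\omega_G$. It is the union of the strata of top dimension of $M_G$.

For $y\in P^\circ\cap M(j)$, choose a $G_y$-invariant $\omega$-orthogonal splitting $T_yM=T_y^+\oplus T_y^-$ into complex subspaces on which $\omega$ is positive and negative. Let $J_+=J\oplus(-J)$. Let $W_y$ be the $\omega$-orthogonal of $T_yP^\circ+J_+T_yP^\circ$, with the complex structure $J_+$. We define
\begin{equation}\label{def-nu}
\begin{aligned}
\nu_p(y)&=\dim\big(\Sym W_y^*\otimes\det T_y^-\otimes L_y^p\otimes E_y\big)^{G_y},\\
I_{j,p}&=\frac1{m!}\int_{(P^\circ\cap M(j))/G}\nu_p\,|\omega_G^m| .
\end{aligned}
\end{equation}
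Here $\Sym$ is the full symmetric algebra, and $\det T_y^-$ refers to $J$. The possible splittings form a connected family, so $\nu_p$ does not depend on the choice. The integral is a finite sum if $m=0$.

\begin{thm}\label{thmA}
Under Assumption \ref{H}, the numbers $I_{j,p}$ are finite and periodic in $p$. For $0\leq q\leq n$, as $p\to+\infty$,
\begin{equation}\label{eqA}
\sum_{j=0}^q(-1)^{q-j}\dim H^j(M,L^p\otimes E)^G\leq p^m\sum_{j=0}^q(-1)^{q-j}I_{j,p}+o(p^m),
\end{equation}
with equality for $q=n$. In particular, $\dim H^q(M,L^p\otimes E)^G\leq p^mI_{q,p}+o(p^m)$.
\end{thm}

The exponent $m$ can exceed $n-d$, even for a generically free action (Example \ref{ex-SU4}). If $P\subset M(j)$, the theorem gives $b_j(p)=p^mI_{j,p}+o(p^m)$, so the constants are optimal. Tensoring $E$ with a representation gives the same result for any fixed isotypic component.

\begin{rem}\label{compare}
If $0$ is a regular value, then $m=n-d$ and $W_y=0$. Suppose in addition that $\omega(\cdot,J\cdot)$ is non-degenerate of constant index on the orbits in $P$, and that the stabilizers of the points of $P^\circ$ act trivially on $M$. Then \eqref{eqA} is \cite[Theorems 1.3 and 1.5]{Pu}. These two properties are used in \cite{Pu}, but they do not follow from regularity (Example \ref{ex-fold}). Our proof uses neither.
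\end{rem}

One would like to remove Assumption \ref{H} altogether, but this is impossible. If either (i) or (ii) is dropped, the Taylor expansions of all the data along $P$ no longer determine even the leading term of the Euler characteristic (Example \ref{ex-flat}). For an arbitrary metric we therefore use the reductions at nearby regular values, as in the shift desingularization of \cite{MS}.

We call the action \emph{projective} if $M$ carries an ample equivariant line bundle, which need not be related to $L$. The complexification $G_\C$ then acts algebraically on $M$ and on every equivariant holomorphic bundle. The action is \emph{generically free} if $G_\C$ acts freely on a dense open set. Following the terminology of \cite{Sc}, it is \emph{$1$-modular} if, for each $s\geq1$, the points whose stabilizer in $G_\C$ has dimension $s$ form a set of codimension $>s$. For a circle, this means that no divisor is fixed pointwise. If $G_\C$ acts faithfully on $X$, a dimension count shows that its diagonal action on $X^k$ has both properties for $k\geq 2d$.

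Let $T$ be a maximal torus, with Lie algebra $\mathfrak t$, and let $2\ell=\dim G/T$. We say that $\xi\in\mathfrak t^*$ is \emph{admissible} if it is rational, lies in the open Weyl chamber, and is a regular value of $\mu$. By Sard's theorem and the compactness of $M$, admissible values are dense in the chamber. Let $\omega_\xi$ be the form induced by $\omega$ on the orbifold $\mu^{-1}(\xi)/T$, and let $\vol(G\xi)$ be the symplectic volume of the coadjoint orbit. Set
\begin{equation}\label{def-Ixi}
I_j(\xi)=\frac1{\vol(G\xi)}\int_{(\mu^{-1}(\xi)\cap M(j))/T}\frac{|\omega_\xi^{n-d+\ell}|}{(n-d+\ell)!}.
\end{equation}

\begin{thm}\label{thmB}
Suppose that the action is projective, generically free and $1$-modular. There is $C>0$ such that, for every invariant metric $h^L$, every admissible $\xi$ with $|\xi|\leq1$ and $0\leq q\leq n$,
\begin{equation}\label{eqB}
\limsup_{p\to+\infty}p^{d-n}\sum_{j=0}^q(-1)^{q-j}b_j(p)\leq\rank(E)\sum_{j=0}^q(-1)^{q-j}I_j(\xi)+C|\xi| .
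\end{equation}
Hence the left-hand side is at most $\rank(E)\liminf_{\xi\to0}\sum_{j\leq q}(-1)^{q-j}I_j(\xi)$. For $q=n$, the limits in $p$ and in $\xi$ exist and equality holds.
\end{thm}

Example \ref{ex-SU4} shows that $1$-modularity cannot be omitted here. For a torus, however, we can treat all projective actions. Assume that the torus $G$ acts effectively. Let $F$ be the sum of the prime divisors $D$ that are fixed pointwise by a circle in $G$ acting trivially on $L|_D$. Choose any invariant metric on $\OO(F)$, with Chern form $\omega_F$ and moment map $\mu_F$. Define $I_j(\tau,\xi)$ by \eqref{def-Ixi} for the pair $(\omega+\tau\omega_F,\mu+\tau\mu_F)$.

\begin{thm}\label{thmC}
Consider an effective projective action of a torus $G$. Let $E$ be the trivial line bundle, or any equivariant bundle if $F=0$. There are $\e,C>0$ such that, for all invariant metrics, all rational $\tau\in\,]0,\e]$, all rational regular values $\xi$ of $\mu+\tau\mu_F$ with $|\xi|\leq\e\tau$, and $0\leq q\leq n$,
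\begin{equation}
\limsup_{p\to+\infty}p^{d-n}\sum_{j=0}^q(-1)^{q-j}b_j(p)\leq\rank(E)\sum_{j=0}^q(-1)^{q-j}I_j(\tau,\xi)+C\tau .
\end{equation}
For $q=n$, this becomes an equality as $\tau\to0$.
\end{thm}

We now describe the three ingredients of the proofs. Fix an invariant Hermitian metric on $M$ and an invariant norm on $\g$. Let $D_p=\sqrt2(\db+\db^*)$ act on $\Omega^{0,\bullet}(M,L^p\otimes E)$, and let $P_G$ be the projection onto invariant forms. Let $e^j_{p,u}(x)$ be the trace in degree $j$ of the kernel of $P_Ge^{-uD_p^2/p}$ at $(x,x)$. Throughout, $t=p^{-1/2}$. Set
\begin{equation}\label{def-rho}
\rho_t(x)=\sup_{K\in\g\setminus0}\frac{|\mu^K(x)|}{t|K^M_x|+t^2|K|}.
\end{equation}
The first ingredient is a bound that is uniform across orbit types. It needs no assumption.

\begin{thm}\label{majorant}
For $u>0$ and $k\in\N$, there is $C>0$ such that for all $x\in M$ and large $p$,
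\[
0\leq e^j_{p,u}(x)\leq\frac{C\,(1+\rho_t(x))^{-k}}{\vol(G\cdot B(x,t))}.
\]
\end{thm}

It implies that the lower strata of $M_G$ do not contribute, which leads to the second ingredient.

\begin{thm}\label{limit}
Suppose that Assumption \ref{H} holds and that $G_y$ acts trivially on $L_y$ for all $y\in P$. Then
\[
\lim_{u\to+\infty}\ \lim_{p\to+\infty}p^{-m}\int_Me^j_{p,u}\,dv_M=I_{j,0}<+\infty .
\]
\end{thm}

The third ingredient is algebraic. Let $Z\subset M$ be an invariant closed subvariety, and let $Z_s$ be the union of its $G_\C$-orbits of dimension $s$. The \emph{modality} of $Z$ is $\md(Z)=\max_s(\dim Z_s-s)$.

\begin{thm}\label{growth}
Consider any projective action. Let $\mathscr F$ be an equivariant coherent sheaf with support $Z$, and let $L_1,\dots,L_s$ be equivariant line bundles. There is $C>0$ such that for all $q$, all $c\in\Z^s$ and all finite-dimensional representations $V$ of $G$,
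\[
\dim\big(H^q(M,\mathscr F\otimes L_1^{c_1}\otimes\dots\otimes L_s^{c_s})\otimes V\big)^G\leq C\dim V\,(1+|c|)^{\md(Z)} .
\]
\end{thm}

In particular, $b_q(p)=O(p^{\md(M)})$ for every projective action. If Assumption \ref{H} fails and the action is not covered by Theorems \ref{thmB} and \ref{thmC}, we do not obtain Morse inequalities.

Section \ref{S-red} studies the geometry of $P$ near its singularities. Theorems \ref{majorant}, \ref{limit} and \ref{growth} are proved in Sections \ref{S-loc}, \ref{S-heat} and \ref{S-alg} respectively. Section \ref{S-proof} deduces the inequalities and gives the examples.

\section{The singular reduction of $M$}\label{S-red}

In this section, Assumption \ref{H} is in force and $P\neq\emptyset$.

\subsection{The local model}

We first reduce the local study of $\mu$ to the symplectic case.

\begin{lemma}\label{sympl}
Near each orbit in $P$, the map $\mu$ is the moment map of an invariant symplectic form $\omega'$.
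\end{lemma}

\begin{proof}
Let $y\in P$ and $H=G_y$. By (i), $\g\cdot y$ has an $H$-invariant complement $\Sigma$ in $T_yM$ that contains $\ker\omega_y$. The slice theorem identifies a neighborhood of $Gy$ with a neighborhood of the zero section in $G\times_H\Sigma$. Let $\pi\colon\Sigma\to\ker\omega_y$ be an equivariant projection. The complex space $\ker\omega_y$ carries a constant $H$-invariant symplectic form $\beta_0$.

The form $\pi^*\beta_0$ on $G\times\Sigma$ is closed and $G\times H$-invariant. By (ii), it is horizontal for $H$. So it descends to a closed invariant form $\beta$ with $i_{K^M}\beta=0$ for all $K$. Since $T_yM=\ker\omega_y\oplus\ker\beta_y$, the form $\omega'=\omega+\beta$ is non-degenerate near $Gy$. It satisfies $i_{K^M}\omega'=d\mu^K$.
\end{proof}

Consider now any Hamiltonian action of a compact, possibly disconnected, group $G$ on a symplectic manifold. We keep the notation $\mu$, $P$, $S_y$ and $m(y)$. Let $y\in P$ and $H=G_y$. Split the symplectic representation $S_y$ as $S_y^H\oplus W$, with $W^H=0$. Let $\mu_W\colon W\to\h^*$ be the quadratic moment map, and let $\mathcal C=\mu_W^{-1}(0)$.

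The Marle--Guillemin--Sternberg normal form (see \cite[Sect.~2]{SL}) identifies a neighborhood of $Gy$ equivariantly with a neighborhood of the zero section in $G\times_H(\h^\perp\times S_y^H\times W)$, so that
\begin{equation}\label{MGS}
\mu[g,\eta,v,w]=\mathrm{Ad}^*_g(\eta+\mu_W(w)),\qquad P=G\times_H(0\times S_y^H\times\mathcal C).
\end{equation}
Write $m_W$ for the function $m(\cdot)$ of the $H$-manifold $W$. By \eqref{MGS},
\begin{equation}\label{m-add}
m([g,0,v,w])=m(y)+m_W(w),\qquad m_W(w)\geq1\quad\text{for }w\in\mathcal C\setminus0 .
\end{equation}
The inequality holds because the radial vector at $w$ is invariant under $H_w$, lies in $\ker d\mu_W$, and is not tangent to the orbit.

Let us return to $M$. If $y\in P^\circ$, then \eqref{m-add} forces $\mathcal C=\{0\}$. Near $Gy$ we then have $P=P^\circ\simeq G/H\times S_y^H$. Thus $P^\circ$ is smooth and open in $P$, and $M_G^\circ$ is a manifold with tangent space $S_y^H$. By \eqref{kostant}, the restriction of $\omega$ to $P^\circ$ is basic, which defines $\omega_G$.

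\subsection{Two metric estimates}

A \emph{tube} of radius $r$ is a set $G\cdot B(x,r)$. Let $\cov(Y,r)$ be the least number of tubes of radius $r$ needed to cover $Y$. Part (a) of the next lemma is a form of Neeman's inequality \cite{Ne}; see also \cite[Theorem 4.7]{Fi}. We include it since one induction proves both parts.

\begin{lemma}\label{induction}
For a Hamiltonian action on a symplectic manifold with an invariant metric, and for $y\in P$, the following hold.
\begin{enumerate}
\item[(a)] Near $Gy$, we have $\dist(x,P)\leq C|\mu(x)|^{1/2}$.
\item[(b)] Suppose that $m(\cdot)\leq m(y)+k$ on $P$ near $y$. For $s_0$ small, the sets $P(s)=\{[g,0,v,w]\in P:|v|<s_0,\ |w|<s\}$ satisfy
\[
\cov(P(s),r)\leq C\,r^{-2m(y)}(s/r)^{2k}\qquad\text{for }0<r\leq s\leq s_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The identification \eqref{MGS} is locally bi-Lipschitz. So it suffices to prove that, for the action of $H$ on $W$,
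\begin{equation}\label{cone}
\dist(w,\mathcal C)\leq C|\mu_W(w)|^{1/2},\qquad\cov(\mathcal C\cap B(0,s),r)\leq C(s/r)^{2k}.
\end{equation}
This is clear if $\mathcal C=\{0\}$. Otherwise, $k\geq1$ and $m_W\leq k$ on $\mathcal C\setminus0$, by \eqref{m-add} and homogeneity.

We argue by induction on the dimension of $H$, and then on its number of components. Every $w\neq0$ has a stabilizer strictly smaller than $H$. So the lemma holds for the $H$-manifold $W$ at each point of $\mathcal C\setminus0$. By compactness, the first inequality in \eqref{cone} holds on the unit sphere, and by homogeneity it holds on $W$.

Compactness also gives $\cov(\mathcal C\cap\{\frac12\leq|w|\leq1\},r)\leq Cr^{-2k}$ for $r\leq1$. Rescaling and summing over dyadic shells, we get
\[
\cov(\mathcal C\cap B(0,s),r)\leq1+C\sum_{i\geq0,\ 2^{-i}s\geq r}(2^{-i}s/r)^{2k}\leq C'(s/r)^{2k}.\qedhere
\]
\end{proof}

\begin{prop}\label{geom}
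On $M$, the following hold.
\begin{enumerate}
\item[(a)] There is $C>0$ such that $\dist(x,P)\leq Ct(1+\rho_t(x))$ for all $x$ and $t$.
\item[(b)] For each $\e>0$, there is a compact invariant set $Q\subset P^\circ$ such that
\[
\limsup_{r\to0}r^{2m}\cov(P\setminus Q,r)\leq\e .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $\delta=t(1+\rho_t(x))$. Then $|\mu^K(x)|\leq\delta|K^M_x|+\delta^2|K|$ for all $K$. We may assume that $\delta$ is small, so that $x$ is close to $P$. By compactness, we may then work near a single orbit in $P$.

The Hahn--Banach theorem gives $\alpha\in T_x^*M$ and $\eta\in\g^*$ such that
\[
\mu^K(x)=\alpha(K_x^M)+\eta(K),\qquad|\alpha|\leq\delta,\quad|\eta|\leq\delta^2 .
\]
With $\omega'$ as in Lemma \ref{sympl}, write $\alpha=\omega'(\cdot,v)$, where $|v|\leq C\delta$. Then $d\mu^K(v)=\alpha(K_x^M)$. By Taylor's formula, the point $x'=\exp_x(-v)$ satisfies $|\mu(x')|\leq C\delta^2$. Lemma \ref{induction}(a) gives $\dist(x',P)\leq C\delta$, which proves (a).

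(b) At $y\in P\setminus P^\circ$, Lemma \ref{induction}(b) applies with $k=m-m(y)\geq1$. It gives $r^{2m}\cov(P(s),r)\leq C_ys^{2k}$. Every $P(s)$ contains the piece $\{w=0,|v|<s_0\}$. This piece is a neighborhood of $y$ among the points of $P$ with the same orbit type.

There are finitely many orbit types, so countably many pieces cover $P\setminus P^\circ$. For the $i$-th piece, $i\geq1$, choose $s$ such that $C_ys^{2k}\leq2^{-i}\e$. Finitely many of the resulting open sets $P(s)$ cover the compact set $P\setminus P^\circ$. Let $Q$ be the complement of their union in $P$.
\end{proof}

\section{Localization near $P^\circ$}\label{S-loc}

Let $\square_p=t^2D_p^2$. Equip $\Lambda^{0,\bullet}(T^*M)\otimes L^p\otimes E$ with the invariant Hermitian connection $\n$ induced by the Bismut connection and the Chern connections. The Lichnerowicz formula \cite[Theorem 1.4.7]{MM} gives
\begin{equation}\label{lich}
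\square_p=t^2\n^*\n+\Psi_0+t^2\Psi_1,
\end{equation}
where $\Psi_0$ and $\Psi_1$ are smooth endomorphisms that do not depend on $p$.

\begin{proof}[Proof of Theorem \ref{majorant}]
Let $(s_i)$ be an orthonormal basis of invariant $(0,j)$-eigenforms of $\square_p$, with eigenvalues $\lambda_i\geq0$. Then
\begin{equation}\label{eigen}
e^j_{p,u}(x)=\sum_ie^{-u\lambda_i}|s_i(x)|^2 .
\end{equation}
Up to the rank of the bundle, this is bounded by the supremum of $|s(x)|^2$ over the forms $s=e^{-u\square_p/2}f$, with $f$ invariant and $\|f\|_{L^2}\leq1$. Fix such an $s$. It is invariant, and $\|\square_p^is\|_{L^2}\leq C_{i,u}$ for all $i$.

Trivialize the bundles on $B(x,t)$ by radial parallel transport, and rescale this ball to the unit ball. By \eqref{lich}, $\square_p$ becomes a uniformly elliptic operator whose coefficients are bounded in $\mathscr C^\infty$, uniformly in $x$ and $p$. The interior elliptic estimates give
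\[
|(t\n)^ks(x)|^2\leq Ct^{-2n}\sum_{i\leq k+n}\int_{B(x,t)}|\square_p^is|^2dv_M .
\]
Choose a maximal $2t$-separated subset of $Gx$, and let $n_x$ be its cardinality. The balls of radius $t$ around its points are disjoint. By invariance, each integral above is therefore at most $C/n_x$. The balls of radius $3t$ cover $G\cdot B(x,t)$, so $\vol(G\cdot B(x,t))\leq Cn_xt^{2n}$. Hence
\begin{equation}\label{sob}
|(t\n)^ks(x)|^2\leq C_k\vol(G\cdot B(x,t))^{-1}.
\end{equation}

Now take $K$ realizing the supremum in \eqref{def-rho}, normalized by $|K_x^M|+t|K|=t$. Then $\rho_t(x)=p|\mu^K(x)|$, $|K|\leq1$ and $|K_x^M|\leq t$. So all the derivatives $(t\n)^i(K^M/t)$ are uniformly bounded at $x$. By \eqref{kostant},
\begin{equation}\label{bK}
\n_{K^M}-\mathcal L_K=2i\pi p\mu^K+b_K,
\end{equation}
where the endomorphism $b_K$ is linear in $K$ and independent of $p$. We have $\mathcal L_Ks=0$ and $K^M(\mu^K)=0$. Therefore $(\n_{K^M}-b_K)^ks=(2i\pi p\mu^K)^ks$. Expanding the left-hand side at $x$, we obtain
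\[
\rho_t(x)^k|s(x)|\leq C\sum_{i\leq k}|(t\n)^is(x)| .
\]
Together with \eqref{sob}, this proves the theorem.
\end{proof}

If $P=\emptyset$, then $\rho_t\geq c/t$, and $b_j(p)\leq\int_Me^j_{p,1}dv_M\to0$. If $P\neq\emptyset$ and Assumption \ref{H} holds, Proposition \ref{geom}(a) gives
\begin{equation}\label{decay}
e^j_{p,u}(x)\leq\frac{C_{k,u}\,(1+\dist(x,P)/t)^{-k}}{\vol(G\cdot B(x,t))}.
\end{equation}

\begin{cor}\label{tail}
Let $\e$ and $Q$ be as in Proposition \ref{geom}(b), and let $\chi\colon M\to[0,1]$ be continuous and equal to $1$ near $Q$. Then
\[
\limsup_{p\to+\infty}p^{-m}\int_M(1-\chi)e^j_{p,u}\,dv_M\leq C_u\e,
\]
where $C_u$ is independent of $\e$, $Q$ and $\chi$.
\end{cor}

\begin{proof}
By \eqref{decay}, the complement of any neighborhood of $P$ contributes $O(p^{-\infty})$. We may thus consider only the points $x$ whose nearest point in $P$ lies outside $Q$. For an integer $R\geq1$, those with $R-1\leq\dist(x,P)/t<R$ are covered by $CR^{2n}\cov(P\setminus Q,t)$ tubes of radius $t/2$.

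If $x$ lies in such a tube, then $G\cdot B(x,t)$ contains that tube. So the integral of $\vol(G\cdot B(x,t))^{-1}$ over the tube is at most $1$. It remains to use \eqref{decay} with $k=2n+2$ and to sum over $R$.
\end{proof}

\section{Asymptotic of the heat kernel near $P^\circ$}\label{S-heat}

This section proves Theorem \ref{limit}, whose hypotheses we assume.

\subsection{Rescaling}

Let $k_{p,u}$ be the kernel of $e^{-u\square_p}$, for a fixed $u>0$. We need two standard facts, in which the group plays no role. First, \eqref{lich}, semigroup domination \cite{HSU} and the Gaussian bound for the scalar heat kernel give
\begin{equation}\label{gauss}
|k_{p,u}(x,x')|\leq Ct^{-2n}e^{-c\dist(x,x')^2/t^2}.
\end{equation}

For the second, use normal coordinates and radial trivializations at a point $y$. Let $a_1,\dots,a_n$ be the eigenvalues of $R^L_y$, with unitary eigenbasis $(w_l)$. Let $Z_l$ be the component of $Z\in T_yM$ in the $l$-th complex eigenline. Then $t^{2n}k_{p,u}(tZ,tZ')$ converges locally uniformly to the Mehler kernel
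\begin{equation}\label{mehler}
k_u(Z,Z')=e^{-i\pi\omega_y(Z,Z')}\prod_{l=1}^n\frac{a_l\,e^{-\frac{a_l}4\coth(ua_l)|Z_l-Z_l'|^2}}{2\pi(1-e^{-2ua_l})}\;e^{-2u\sum_la_l\overline w^l\wedge i_{\overline w_l}}\otimes\mathrm{Id}_E,
\end{equation}
where the factors are extended by continuity to $a_l=0$. See \cite[Sect.~1.6 and Appendix E]{MM}, or \cite[Sect.~5]{Pu} for the trivial group.

Now let $y\in P^\circ$, and put $H=G_y$, $A=\g\cdot y$ and $a=\dim A$. In our trivializations, $H$ acts linearly on $T_yM$ and on the fibers. Haar measures have total mass $1$.

\begin{prop}\label{pointwise}
For $Z\in T_yM$, the quantity $t^{2n-a}\vol(Gy)\,e^j_{p,u}(\exp_y(tZ))$ converges, as $p\to+\infty$, to
\begin{equation}\label{beta}
\beta_u(Z)=\int_H\int_Ae^{-i\pi\omega_y(X,Z)}\tr_j\big[h\,k_u(h^{-1}(Z+X),Z)\big]\,dX\,dh .
\end{equation}
\end{prop}

\begin{proof}
For $x=\exp_y(tZ)$, we have $e^j_{p,u}(x)=\int_G\tr_j[g\,k_{p,u}(g^{-1}x,x)]\,dg$. By \eqref{gauss}, only a neighborhood of $H$ matters. Identify $A$ with the orthogonal of $\h$ in $\g$ by $X\mapsto X^M_y$, and write $g=e^{tX}h$. Then
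\[
dg=t^a\vol(Gy)^{-1}(1+O(t|X|))\,dX\,dh .
\]
Also $\dist(g^{-1}x,x)\geq t(c|X|-2|Z|)$. So \eqref{gauss} allows us to pass to the limit under the integral.

In the rescaled coordinate $Z$, the operator $t\n_{X^M}$ tends to $\partial_X+i\pi\omega_y(X,Z)$. As $\mu(y)=0$, the function $t^{-1}\mu^X(tZ)$ tends to $\omega_y(X,Z)$. By \eqref{bK}, the coefficients of $t\mathcal L_X$ converge locally in $\mathscr C^\infty$ to those of $\partial_X-i\pi\omega_y(X,Z)$. Hence the action of $e^{tX}$ on sections tends to $f\mapsto e^{-i\pi\omega_y(X,\cdot)}f(\cdot+X)$. With \eqref{mehler}, this gives \eqref{beta}.
\end{proof}

When $y$ stays in a compact subset of $P^\circ$ and $x$ is near $y$, the orbit $Gx$ maps onto $Gy$ by a uniformly Lipschitz map. So $\vol(G\cdot B(x,t))\geq ct^{2n-a}$. For $Z\perp T_yP^\circ$ and $t|Z|$ small, \eqref{decay} therefore gives
\begin{equation}\label{dom}
t^{2n-a}e^j_{p,u}(\exp_y(tZ))\leq C_k(1+|Z|)^{-k}.
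\end{equation}
In particular,
\[
\theta_u(y)=\int_{(T_yP^\circ)^\perp}\beta_u(Z)\,dZ
\]
is finite. By \eqref{eigen}, both $\beta_u$ and $\theta_u$ are non-negative and non-increasing in $u$. Let $dv_{M_G}$ be the volume of the quotient metric on $M_G^\circ$.

\begin{prop}\label{trace}
The function $\theta_u$ is integrable on $M_G^\circ$, and
\[
\lim_{p\to+\infty}p^{-m}\int_Me^j_{p,u}\,dv_M=\int_{M_G^\circ}\theta_u\,dv_{M_G}.
\]
\end{prop}

\begin{proof}
Let $\chi\colon M\to[0,1]$ be continuous and invariant, with $P\cap\supp\chi\subset P^\circ$. Near $y$, the manifold $P^\circ$ has codimension $2n-a-2m$. Integrate in tubular coordinates and rescale the normal variable by $t$. By Proposition \ref{pointwise}, \eqref{decay} and \eqref{dom},
\[
p^{-m}\int_M\chi e^j_{p,u}\,dv_M\longrightarrow\int_{P^\circ}\frac{\chi\,\theta_u}{\vol(Gy)}\,dv_{P^\circ}=\int_{M_G^\circ}\chi\,\theta_u\,dv_{M_G}.
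\]
Combined with Corollary \ref{tail}, this shows that $p^{-m}\int_Me^j_{p,u}dv_M$ is bounded, and that its upper limit is at most $\int\theta_u+C_u\e$ for every $\e$. Letting $\chi$ increase to $1$ on $P^\circ$ shows that its lower limit is at least $\int\theta_u$.
\end{proof}

\subsection{Computation of the limit}

By Proposition \ref{trace} and dominated convergence, Theorem \ref{limit} follows from the next statement. For positive $L$, the Gaussian integral in its proof is the one that appears in \cite[Theorem 1.1]{Ga}.

\begin{prop}
At every $y\in P^\circ$,
\[
\lim_{u\to+\infty}\theta_u\,dv_{M_G}=\mathbf 1_{M(j)}\,\nu_0\,\frac{|\omega_G^m|}{m!}.
\]
\end{prop}

\begin{proof}
For $u\geq1$, \eqref{mehler} gives $|k_u(Z,Z')|\leq C\exp(-\frac14\sum_l|a_l||Z_l-Z'_l|^2)$. By (i), the quadratic form in this bound is definite on $A$. So we may let $u\to+\infty$ under the integral \eqref{beta}. We may do the same in the integral defining $\theta_u$, because $0\leq\beta_u\leq\beta_1$. If $y\notin M(j)$, the degree $j$ part of $k_u$ tends to $0$, and we are done.

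Let $y\in M(j)$. Take for $T_y^\pm$ the sums of the positive and of the negative eigenlines. Until the last step, norms and measures refer to the Euclidean metric $g_+=\omega_y(\cdot,J_+\cdot)$. The degree $j$ part of $k_u$ tends to $\mathscr P\otimes\Pi\otimes\mathrm{Id}_E$. Here $\Pi$ is the projection onto the line $\Lambda^{0,j}(T_y^-)^*\simeq\det T_y^-$, and
\[
\mathscr P(Z,Z')=\exp\Big(-\frac\pi2|Z-Z'|^2-i\pi\omega_y(Z,Z')\Big).
\]
This is the kernel of the orthogonal projection onto the Fock space, which consists of the $L^2$ functions $fe^{-\pi|Z|^2/2}$ with $f$ holomorphic for $J_+$.

Since $A$ is isotropic, there is an orthogonal $H$-invariant splitting
\[
T_yM=(A\oplus J_+A)\oplus S_y^H\oplus W_y,\qquad T_yP^\circ=A\oplus S_y^H .
\]
The kernel $\mathscr P$ is a product over these three complex subspaces. Write $Z=(Y+J_+\eta)+v+w$, with $Y,\eta\in A$. The space $S_y^H$ contributes the factor $\mathscr P(v,v)=1$ to \eqref{beta}. After the substitution $X\mapsto X-Y+hY$, the space $A\oplus J_+A$ contributes
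\[
\int_A\exp\Big(-\frac\pi2|X|^2-\frac\pi2|\eta-h\eta|^2-i\pi\langle X,\eta+h\eta\rangle\Big)dX=2^{a/2}e^{-2\pi|\eta|^2}.
\]
The limit of \eqref{beta} is therefore
\[
2^{a/2}e^{-2\pi|\eta|^2}\int_H\tr_{\det T_y^-\otimes E_y}[h]\;\mathscr P(h^{-1}w,w)\,dh .
\]
This function does not depend on $Y$ or $v$, so it is defined on $T_yM/T_yP^\circ$. The factor in $\eta$ has integral $1$. The factor in $w$ is the trace, on the diagonal, of the kernel of the projection onto the $H$-invariant part of $\mathrm{Fock}(W_y)\otimes\det T_y^-\otimes E_y$. Its integral is the dimension of that space, namely $\nu_0(y)$.

Finally, we return to the Riemannian measures. For a subquotient $U$ of $T_yM$, let $c(U)$ be the ratio of its $g_+$-volume to its Riemannian volume. The kernel is multiplied by $c(T_yM)$, the measure $dX$ by $c(A)^{-1}$, and the measure $dZ$ by $c(T_yM/T_yP^\circ)^{-1}$. Thus $\theta_u(y)\to c(S_y^H)\,\nu_0(y)$. The $g_+$-volume of $S_y^H$ is $|\omega_G^m|/m!$, which completes the proof.
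\end{proof}

\section{The isotypic components for a projective action}\label{S-alg}

In this section the action is projective, and no metric is involved.

\subsection{Growth of the multiplicities}

We use the Weyl algebra and its filtration by total degree, as in Bernstein's work \cite{Be}. Step 3 below is an elementary case of Kashiwara's lemma on $\mathcal D$-modules supported at a point.

\begin{proof}[Proof of Theorem \ref{growth}]
Call $h$ the dimension to be estimated. All constants below are independent of $c$ and $V$.

\emph{Step 1: passage to the cone.} Choose very ample equivariant bundles $A_1,\dots,A_r$ such that each $L_i$ is a product of their powers. Using each of them twice, embed $M$ in a product $\PP$ of $2r$ projective spaces, in which the factors $i$ and $r+i$ both correspond to $A_i$. Let $x_1,\dots,x_N$ be all the homogeneous coordinates. Call $x_l$ \emph{positive} if it belongs to one of the first $r$ factors, and \emph{negative} otherwise. The reductive group $\wt G=G_\C\times(\C^*)^{2r}$ acts linearly on $\C^N$.

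Let $\wt Z\subset\C^N$ be the closed multicone over $Z$. Apart from the origin, it is a finite union of principal torus bundles over $Z$, according to which blocks of coordinates vanish. In each of them, the $\wt G$-orbits are the preimages of the $G_\C$-orbits. So $\wt Z$ has modality $\md(Z)$ under $\wt G$. It follows that
\begin{equation}\label{Lambda}
\Lambda=\{(x,\xi)\in T^*\C^N:x\in\wt Z,\ \xi|_{\wt\g\cdot x}=0\}\quad\text{has dimension }N+\md(Z).
\end{equation}

The sheaf $\mathscr F$ comes from a finitely generated $\wt G$-equivariant $\C[x]$-module supported on $\wt Z$. Fix a finite equivariant free resolution $\C[x]\otimes R_\bullet$ of this module, with $R_\bullet$ finite-dimensional.

Write $\bigotimes_iL_i^{c_i}=\OO(a)|_M$, with $a\in\Z^{2r}$. We are free to add the same integer to $a_i$ and to $-a_{r+i}$. So we may assume that, for each multidegree $e$ occurring in $R_\bullet$, the first $r$ entries of $a-e$ are positive and the last $r$ are negative. We may assume the same signs for $a$, and also that
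\[
k:=\textstyle\sum_i|a_i|\leq C(1+|c|).
\]
Let $\mathcal H$ be the module spanned by the Laurent monomials with exponents $\geq0$ in the positive variables and $<0$ in the negative ones. A monomial in which a negative variable has exponent $\geq0$ is set to zero. The bundles $\OO(a-e)$ on $\PP$ have cohomology in a single common degree, equal to the part of $\mathcal H$ of multidegree $a-e$. Hence $h$ is the dimension of a homology group of the complex
\begin{equation}\label{cx}
(\mathcal H\otimes R_\bullet\otimes\wt V)^{\wt G},
\end{equation}
where $\wt V$ is $V$ twisted by the character of $(\C^*)^{2r}$ that selects the multidegree $a$.

\emph{Step 2: Lie algebra homology.} Let $\mathcal D=\C\langle x,\partial\rangle$ be the Weyl algebra. The Lie algebra $\wt\g$ maps to $\mathcal D$ by linear vector fields, and this induces its natural action on $\mathcal H$. For any left $\mathcal D$-module $\mathcal M$, we have a complex of $\wt\g$-modules $\mathcal M\otimes R_\bullet\otimes\wt V$. Let
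\[
\mathcal K(\mathcal M)=\Lambda^\bullet\wt\g\otimes\mathcal M\otimes R_\bullet\otimes\wt V
\]
be its total Chevalley--Eilenberg homology complex.

Give \emph{charge} $1$ to the positive variables, charge $-1$ to the negative ones, and the opposite charges to their derivatives. This grades $\mathcal D$, $\mathcal H$ and $R_\bullet$. Give charge $0$ to $\wt\g$ and $\wt V$. If $\mathcal M$ is graded, the differential of $\mathcal K(\mathcal M)$ preserves the charge. The complex \eqref{cx} has charge $k$. By reductivity, it is a direct summand of $\mathcal H\otimes R_\bullet\otimes\wt V$, and $\wt\g$ acts trivially on it. So the part of charge $k$ of $\mathcal K(\mathcal H)$ has homology of dimension at least $h$.

\emph{Step 3: taking $k^N$ copies.} Put $(z_l,\zeta_l)=(x_l,\partial_l)$ if $x_l$ is positive, and $(z_l,\zeta_l)=(\partial_l,-x_l)$ otherwise. Then $[\zeta_l,z_l]=1$, and $z_l$ and $\zeta_l$ have charges $1$ and $-1$. Let $v\in\mathcal H$ be the inverse of the product of the negative variables. We have $\zeta_lv=0$, and $\mathcal H$ is free over $\C[z]$ with basis $v$.

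The module $\mathcal M_k=\mathcal D/\sum_l\mathcal D\zeta_l^k$ is free over $\C[z]$, with basis $\zeta^\beta$ for $\beta\in\{0,\dots,k-1\}^N$. Consider the $\mathcal D$-linear map
\[
\mathcal M_k\to\mathcal H^{\oplus k^N},\qquad f\mapsto(fz^\beta v)_\beta .
\]
Its matrix over $\C[z]$ is triangular, with diagonal entries $\beta!$. So it is an isomorphism. Each of its components raises the charge by a non-negative integer. Let $\mathcal K'$ be the part of charge $\leq k$ of $\mathcal K(\mathcal M_k)$. By Step 2,
\begin{equation}\label{lower}
k^Nh\leq\dim H_\bullet(\mathcal K').
\end{equation}

\emph{Step 4: passage to symbols.} Filter $\mathcal K'$ as follows: $z_l$ and $\zeta_l$ have degree $1$, $\Lambda^i\wt\g$ has degree $2i$, $R_\bullet$ has its total degree in $x$, and $\wt V$ has degree $0$. A monomial $z^\alpha\zeta^\beta$ occurring in $\mathcal K'$ satisfies $|\beta|\leq Nk$ and $|\alpha|\leq|\beta|+k+C$. So $\mathcal K'$ is finite-dimensional and lies in degrees $\leq Ck$.

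The differential respects this filtration. The terms coming from the bracket of $\wt\g$ and from its action on $R_\bullet\otimes\wt V$ lower the degree. Let $\mathcal S=\C[x,\xi]$ be the graded ring of $\mathcal D$. Let $\mathcal Q$ be the tensor product over $\mathcal S$ of $\mathcal S\otimes R_\bullet$ with the Koszul complex on the quadratic symbols of a basis of $\wt\g$. Then $\mathrm{gr}\,\mathcal K'$ is a direct summand of
\[
\big(\mathcal Q\otimes_{\mathcal S}\mathcal S/(\zeta_1^k,\dots,\zeta_N^k)\big)_{\deg\leq Ck}\otimes\wt V,
\]
where the differential does not involve $\wt V$.

The complex $\mathcal Q$ is a fixed finite complex of graded free modules, and it is exact outside $\Lambda$. By \eqref{Lambda}, its homology in degrees $\leq Ck$ has dimension $O(k^{N+\md(Z)})$. The sequence $(\zeta_l^k)$ is regular. Hence the quotient of $\mathcal Q$ by this sequence is quasi-isomorphic to an iterated cone of $2^N$ copies of $\mathcal Q$, shifted upwards in degree. Passing to the graded complex can only increase the dimension of the homology, so
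\[
\dim H_\bullet(\mathcal K')\leq2^N\dim V\cdot\dim H_\bullet(\mathcal Q)_{\deg\leq Ck}\leq C'\dim V\,k^{N+\md(Z)} .
\]
Comparing with \eqref{lower} proves the theorem.
\end{proof}

\subsection{Comparison with the invariant part}

Let $\V_\lambda$ be the irreducible representation with highest weight $\lambda$, and let $\mathbb K=\C(M)^G$. We use the no-name lemma (see \cite[Sect.~4]{CGR}): for a generically free action and a finite-dimensional representation $V$, the map
\begin{equation}\label{noname}
\C(M)\otimes_{\mathbb K}(\C(M)\otimes V)^G\to\C(M)\otimes V
\end{equation}
is bijective. In other words, $M\times V$ has an invariant rational frame. We need to control its poles.

\begin{lemma}\label{frame}
If the action is generically free, there are an invariant effective divisor $D$ and $C>0$ with the following property. For each $\lambda$, there are an integer $0\leq k\leq C|\lambda|$ and equivariant morphisms
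\[
\OO^{\oplus\dim\V_\lambda}\to\OO(kD)\otimes\V_\lambda,\qquad\OO\otimes\V_\lambda\to\OO(kD)^{\oplus\dim\V_\lambda}
\]
that are inverse to each other outside $D$.
\end{lemma}

\begin{proof}
Consider the commutative algebra $\mathcal A=\bigoplus_\lambda\V_\lambda$, with the Cartan product. Choose generators $\lambda_1,\dots,\lambda_s$ of the monoid of dominant weights. Each $\lambda$ is a sum of $O(|\lambda|)$ of them. So $\V_\lambda$ is spanned by products of $O(|\lambda|)$ elements of the spaces $\V_{\lambda_i}$.

Let $(e_l)$ be the union of $\mathbb K$-bases of the spaces $(\C(M)\otimes\V_{\lambda_i})^G$. By \eqref{noname}, the $e_l$ generate the $\mathbb K$-algebra $(\C(M)\otimes\mathcal A)^G$, and its part of degree $\lambda$ is spanned by monomials of length $O(|\lambda|)$. Take a finite monic Gr\"obner basis of the relations among the $e_l$. The standard monomials of degree $\lambda$ form an invariant rational frame of $M\times\V_\lambda$.

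We can give the $e_l$ positive integer weights so that, in each element of the Gr\"obner basis, the leading monomial has strictly the largest weight \cite[Proposition 1.11]{St}. Each reduction step then lowers the weight. So a monomial of length $O(|\lambda|)$ is a combination of standard monomials of length $O(|\lambda|)$. The coefficients of this combination are polynomials of degree $O(|\lambda|)$ in the coefficients of the Gr\"obner basis. In particular, all standard monomials of degree $\lambda$ have length $O(|\lambda|)$.

Let $D$ bound the poles of the chosen frames of the $\V_{\lambda_i}$, of their inverses, and of the coefficients of the Gr\"obner basis. These objects are equivariant, so $D$ can be taken invariant. By the above, the frame of $\V_\lambda$ and its inverse have poles bounded by $O(|\lambda|)D$.
\end{proof}

The next theorem extends to higher cohomology, uniformly in $\lambda$, an asymptotic proportionality that is classical for covariants \cite{BD}. The use of the sequence \eqref{ses} follows K\"uronya's proof of the continuity of asymptotic cohomological functions \cite{Ku}.

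\begin{thm}\label{lipschitz}
If the action is generically free and $1$-modular, there is $C>0$ such that for all $q$, $\lambda$ and $p\geq1$,
\[
\left|\frac{\dim(H^q(M,L^p\otimes E)\otimes\V_\lambda)^G}{\dim\V_\lambda}-b_q(p)\right|\leq C|\lambda|\,(p+|\lambda|)^{n-d-1}.
\]
\end{thm}

\begin{proof}
Let $D$ and $k$ be as in Lemma \ref{frame}. The orbits of dimension $d$ in $D$ fill a set of dimension at most $n-1$. For $s\geq1$, those of dimension $d-s$ fill a set of dimension at most $n-s-1$. So $\md(D)\leq n-d-1$.

Put $\mathscr E_l=L^p\otimes E\otimes\OO(lD)$ and $U_l(V)=(H^q(M,\mathscr E_l)\otimes V)^G$. Consider the exact sequence
\begin{equation}\label{ses}
0\to\mathscr E_{l-1}\to\mathscr E_l\to\mathscr E_l|_D\to0 .
\end{equation}
Apply Theorem \ref{growth} to $\mathscr F=E|_D$. For $|l|\leq k$, the kernel and cokernel of $U_{l-1}(V)\to U_l(V)$ have dimension at most $\delta\dim V$, where $\delta=C(p+k)^{n-d-1}$. Hence the map $U_{-k}(V)\to U_k(V)$ has rank at least
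\[
\dim U_0(V)-3k\delta\dim V .
\]
Let $V'$ be the trivial representation of dimension $\dim\V_\lambda$. By Lemma \ref{frame}, this map factors through $U_0(V')$ when $V=\V_\lambda$, and through $U_0(\V_\lambda)$ when $V=V'$. Therefore $|\dim U_0(\V_\lambda)-\dim U_0(V')|\leq3k\delta\dim\V_\lambda$.
\end{proof}

\section{Proof of the inequalities}\label{S-proof}

\subsection{Proof of Theorem \ref{thmA}}

For $y\in P$, the identity component of $G_y$ acts trivially on $L_y$, by \eqref{kostant}. There are finitely many orbit types. So there is $k\geq1$ such that $G_y$ acts trivially on $L_y^k$ for all $y\in P$, and $\nu_p$ is $k$-periodic. Write $p=kp'+p_0$ with $0\leq p_0<k$, and replace $(L,E)$ by $(L^k,L^{p_0}\otimes E)$. This reduces the proof to the setting of Theorem \ref{limit}.

The invariant eigenforms of $D_p^2$ with a given positive eigenvalue form an exact complex under $\db$. As in \cite[Theorem 1.7]{Pu}, it follows that for all $u>0$,
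\[
\sum_{j=0}^q(-1)^{q-j}b_j(p)\leq\sum_{j=0}^q(-1)^{q-j}\int_Me^j_{p,u}\,dv_M,
\]
with equality for $q=n$. Divide by $p^m$, let $p\to+\infty$, and then let $u\to+\infty$. Theorem \ref{limit} gives \eqref{eqA}. The weak inequalities follow by adding two consecutive strong ones. \qed

\subsection{Proof of Theorem \ref{thmB}}

We combine Theorem \ref{thmA} with the usual shifting trick.

\begin{lemma}\label{shift}
Suppose that $G$ acts freely on a dense subset of $M$. Let $\xi$ be admissible, and let $k\geq1$ be such that $k\xi$ is a weight. There are irreducible representations $V_{p'}$, with highest weights of norm $kp'|\xi|$, such that as $p'\to+\infty$,
\begin{multline*}
\sum_{j=0}^q(-1)^{q-j}\frac{\dim(H^j(M,L^{kp'}\otimes E)\otimes V_{p'})^G}{\dim V_{p'}}\\
\leq\rank(E)\,(kp')^{n-d}\sum_{j=0}^q(-1)^{q-j}I_j(\xi)+o(p'^{\,n-d}),
\end{multline*}
with equality for $q=n$.
\end{lemma}

\begin{proof}
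By the Borel--Weil theorem, the coadjoint orbit $O$ of $-k\xi$ carries a positive equivariant line bundle $L_O$ whose moment map is the inclusion. The representation $V_{p'}=H^0(O,L_O^{p'})$ is irreducible, with highest weight of norm $kp'|\xi|$. The higher cohomology vanishes, and $\dim V_{p'}\sim(kp')^\ell\vol(G\xi)$.

On $M\times O$, the moment map of $L^k\boxtimes L_O$ has $0$ as a regular value. Its reduction is $\mu^{-1}(\xi)/T$, with the form $k\omega_\xi$. The curvature has index $j$ exactly on $M(j)\times O$. By Theorem \ref{thmA} and the K\"unneth formula, it remains to check that the stabilizers on the top stratum are trivial, so that $\nu_p=\rank(E)$.

Such a stabilizer is a finite group $H=G_x\subset T$, with $\mu(x)=\xi$, that acts trivially on $T_x\mu^{-1}(\xi)/\mathfrak t\cdot x$. It also acts trivially on $\mathfrak t\cdot x$ and on $\mathfrak t^*$, hence on $d\mu_x^{-1}(\mathfrak t^*)$. This last space and $\g\cdot x$ span $T_xM$, because $\g^*=\mathfrak t^*\oplus\g\cdot\xi$. So $H$ acts trivially on $T_xM/\g\cdot x$. By the slice theorem, all points near $x$ have a stabilizer conjugate to $H$. Hence $H=\{1\}$.
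\end{proof}

Write $p=kp'+p_0$ with $0\leq p_0<k$, and apply Lemma \ref{shift} with $L^{p_0}\otimes E$ in place of $E$. By Theorem \ref{lipschitz}, the $j$-th quotient on the left-hand side differs from $b_j(p)$ by at most $C|\xi|p^{n-d}$. Here $C$ does not depend on $\xi$, $k$ or $h^L$. This proves \eqref{eqB}. For $q=n$, we get
\[
\limsup_{p\to+\infty}\Big|p^{d-n}\sum_j(-1)^jb_j(p)-\rank(E)\sum_j(-1)^jI_j(\xi)\Big|\leq C|\xi|,
\]
which gives the last assertion. \qed

\subsection{Proof of Theorem \ref{thmC}}

An effective algebraic torus action on an irreducible variety is generically free. By \eqref{noname}, each bundle $\OO\otimes\V_\lambda$ has a non-zero invariant rational section $f_\lambda$. Choose these sections for a basis of the weight lattice, and extend multiplicatively. Then $\OO\otimes\V_\lambda\simeq\OO(\mathrm{div}f_\lambda)$ equivariantly, and $\mathrm{div}f_\lambda$ is linear in $\lambda$.

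Let $D_1,\dots,D_s$ be the prime divisors that occur in $F$ or in some $\mathrm{div}f_\lambda$. For $c\in\Z^s$, put $\mathscr E_c=L^p\otimes E\otimes\OO(\sum_ic_iD_i)$. We claim that there is $\e'>0$ such that, for large $p$,
\begin{equation}\label{torus}
|\dim H^q(M,\mathscr E_c)^G-b_q(p)|\leq C|c|\,p^{n-d-1}
\end{equation}
whenever $|c|\leq\e'p$ and $c_i\geq0$ for all $D_i\subset F$.

Go from $0$ to $c$ by unit steps, monotonically in each coordinate. As in \eqref{ses}, a step in the $i$-th coordinate changes the dimension by at most $\dim H^\bullet(D_i,\mathscr E_{c'})^G$, where $c'$ is the larger of the two vectors. There are two cases.

Suppose first that no circle fixes $D_i$ pointwise. Then the generic orbits in $D_i$ have dimension $d$. By Vinberg's theorem \cite{Vi}, the modality of an irreducible variety under a torus is the codimension of its generic orbits. So Theorem \ref{growth} bounds the change by $Cp^{n-d-1}$.

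Suppose now that a circle fixes $D_i$ pointwise. It acts with some weight $l_i$ on $L|_{D_i}$, and with a weight $w_i\neq0$ on the normal bundle $\OO(D_i)|_{D_i}$. For $i'\neq i$, it acts trivially on $\OO(D_{i'})|_{D_i}$, which has a non-zero invariant section. So its weights on $\mathscr E_{c'}|_{D_i}$ are $pl_i+c_i'w_i+e$, where $e$ runs over its weights on $E|_{D_i}$. If $l_i\neq0$, they are non-zero for $\e'$ small and $p$ large. If $l_i=0$, then $D_i\subset F$, so $e=0$ and $c_i'\geq1$, and they are again non-zero. In both situations $H^\bullet(D_i,\mathscr E_{c'})^G=0$. This proves \eqref{torus}.

Choose $k$ such that $k\tau$ and $k\xi$ are integral, and write $p=kp'+p_0$ with $0\leq p_0<k$. Apply Lemma \ref{shift} to the line bundle $L^k\otimes\OO(k\tau F)$, the integral regular value $k\xi$, and the bundle $L^{p_0}\otimes E$. It bounds the Morse sums of $H^\bullet(M,\mathscr E_c)^G$ by
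\[
\rank(E)\,p^{n-d}\sum_{j=0}^q(-1)^{q-j}I_j(\tau,\xi)+o(p^{n-d}),
\]
with equality for $q=n$. Here $\sum_ic_iD_i=kp'\tau F+\mathrm{div}f_\lambda$, with $|\lambda|=kp'|\xi|$. If $\e$ is small, this vector $c$ satisfies the conditions of \eqref{torus}, and $|c|\leq C\tau p$. The theorem follows. \qed

\subsection{The role of the hypotheses}

Let the circle rotate $\PP^1$, and let $h\colon\PP^1\to[-1,1]$ be the moment map of $\OO(2)$ with its Fubini--Study metric.

\begin{ex}[Both parts of Assumption \ref{H} are needed]\label{ex-flat}
Multiplying a metric by $e^{-\phi(h)}$ adds a fixed non-zero multiple of $(1-h^2)\phi'(h)$ to its moment map. So every smooth function $f(h)$ with $f(\pm1)\in\Z$ is the moment map of an equivariant Hermitian line bundle $L_f$, of degree $f(1)-f(-1)$. Take $f(1)=1$, and let $f$ have a single zero $h_0$, of infinite order. We consider two cases:
\[
\text{(a) }\ h_0=0\text{ and }f(-1)=-1,\qquad\qquad\text{(b) }\ h_0=-1 .
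\]
Let $A$ be a positive line bundle on a compact manifold $X$ with trivial action. Put $M=\PP^1\times X$ and $L_\pm=L_f^{\pm1}\boxtimes A$. These two bundles have the same set $P$, with $M_G=X$. They are equivariantly isomorphic near $P$, and their metrics agree to infinite order along $P$. Only (i) fails in case (a), and only (ii) fails in case (b).

The invariant Euler characteristic of $L_+^p$ is $\chi(X,A^p)$ in both cases. That of $L_-^p$ is $-\chi(X,A^p)$ in case (a), and $0$ in case (b). So no expression in the jets of the data along $P$ can give the equality for $q=n$. Theorem \ref{thmC} applies to all these examples.
\end{ex}

\begin{ex}[The exponent can exceed $n-d$]\label{ex-SU4}
Let $G=SU(4)$, $X=\PP(\C\oplus\C^4\oplus\C^4)$ and $M=X\times X$. Let $L=\OO(1,-1)$ with the Fubini--Study metrics, and let $E$ be trivial. The action is generically free, and $n-d=16-15=1$.

By Serre duality, $H^8(M,L^p)$ is the space of polynomials of degree $\leq p$ in two vectors and of degree $\leq p-9$ in two covectors of $\C^4$. The invariants are the polynomials in the four contractions, which are algebraically independent. So
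\[
b_8(p)=\binom{p-5}4\qquad\text{for }p\geq9 .
\]
Theorem \ref{thmA} applies, since $\omega$ is non-degenerate. On the other hand, the left-hand side of \eqref{eqB} is infinite for $q=8$. So Theorem \ref{thmB} fails without $1$-modularity.
\end{ex}

\begin{ex}[Regular values]\label{ex-fold}
Let the circle act diagonally on $\PP^1\times\PP^1$. Linearize $L=\OO(2,-2)$ so that $\mu=h_1-h_2-1$. The critical values are $-3$, $-1$ and $1$, so $0$ is regular. However, $\omega(K^M,JK^M)$ is a positive multiple of $h_2^2-h_1^2$, which changes sign on $P$. Thus the conclusion of \cite[Lemma 3.3]{Pu} fails here. Theorem \ref{thmA} gives $b_1(p)\sim p$, and a direct count of weights gives $b_1(p)=p$.

For the second property in Remark \ref{compare}, let $SU(2)$ act on $\PP(\Sym^3\C^2)$, with $L=\OO(1)$. Then $0$ is regular, and $P$ is the orbit of the cubic $x^3+y^3$. Its stabilizer has order $12$, whereas only $\pm1$ act trivially on $M$.
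\end{ex}

\end{document}
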